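\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathscr{F}\ell}
\newcommand{\la}{\mathrm{la}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
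\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Classicality in the completed cohomology of unitary Shimura curves\\ via one supersingular fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qiu and Su that a regular $\sigma$-de Rham representation occurring in the locally $\sigma$-analytic, locally $\sigma^c$-algebraic completed cohomology of a unitary Shimura curve is classical. An elementary index argument produces a highest weight vector for a Borel subalgebra which is \emph{not} rational. Such a vector is given by the germ of a modular form along a single supersingular fibre of the Hodge--Tate period map. The de Rham condition forces the theta operator to send this germ to a global form. Hence either we find a classical form on the curve, or the germ is an automorphic form on a definite inner form.
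\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Statement of the main result}
Pan \cite{Pan26} gave a geometric proof that an irreducible regular de Rham representation in the completed cohomology of modular curves comes from a cusp form. Unlike Emerton's earlier argument \cite{Eme11}, it does not rely on the $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$. Qiu and Su \cite{QS25} extended it to unitary Shimura curves, where the group at $p$ is $\GL_2(L)$ for an arbitrary finite extension $L/\Q_p$. The purpose of this paper is to give a simpler proof of their theorem.

We keep their setting, which is recalled in \S\ref{ss:curves}. Thus $F/F^+$ is a CM extension, $v\mid p$ is a place of $F^+$ which splits as $ww^c$, and $L=F^+_v=F_w$. The $X_K$ are the projective unitary Shimura curves over $F$ attached to a group $G$ with $G(\A^\infty)=\GL_2(L)\times G^v$. Let $E/\Q_p$ be a large finite extension and $\Sigma$ the set of embeddings $L\to E$. For a sufficiently small tame level $K^v\subset G^v$, let $\tilde H^i(K^v,E)$ be the completed cohomology \cite{Eme06} of the tower $(X_{K^vK_v})_{K_v\subset\GL_2(L)}$. For a continuous $\rho:\Gal_F\to\GL_2(E)$, put
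\[
\Pi(\rho)=\Hom_{E[\Gal_F]}(\rho,\tilde H^1(K^v,E)).
\]
This is an admissible Banach representation of $\GL_2(L)$.

Write $\mathfrak{gl}_2(L)\otimes_{\Q_p}E=\bigoplus_{\eta\in\Sigma}\fg_\eta$ and fix $\sigma\in\Sigma$. The space $\Pi(\rho)^{\sigma\text{-}\la,\sigma^c\text{-}\lalg}$ is the sum of the $\bigoplus_{\eta\ne\sigma}\fg_\eta$-submodules of $\Pi(\rho)^{\la}$ which come from algebraic representations of $\prod_{\eta\neq\sigma}\GL_2$. We say that $\rho|_{\Gal_L}$ is $\sigma$-de Rham if $D_{\dR,\sigma}(\rho)=(B_{\dR}\otimes_{L,\sigma}\rho)^{\Gal_L}$ has dimension $2$ over $E$. Its $\sigma$-Hodge--Tate weights are regular if the filtration on this space has two distinct jumps. The following is \cite[Theorem 1.1.1]{QS25}, with the conclusion made explicit.

\begin{theorem}\label{thm:main}
Let $\rho:\Gal_F\to\GL_2(E)$ be continuous and absolutely irreducible. Assume that
\begin{enumerate}[(1)]
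\item $\Pi(\rho)^{\sigma\text{-}\la,\sigma^c\text{-}\lalg}\neq0$;
\item $\rho|_{\Gal_L}$ is $\sigma$-de Rham, and its $\sigma$-Hodge--Tate weights differ by an integer $k\ge1$.
\end{enumerate}
Then $\rho$ arises from a classical automorphic form on $G$, of tame level $K^v$ and of weight $k+1$ at $\sigma$. More precisely, there are an irreducible algebraic representation $\xi$ of $\Res_{L/\Q_p}\GL_2$, whose $\sigma$-component has dimension $k$, and a level $K_v$ such that
\[
\rho\subset H^1_{\text{\'et}}(X_{K^vK_v,\bar F},\xi^\vee)\qquad\text{and}\qquad\Hom_{K_v}(\xi,\Pi(\rho))\ne0 .
\]
\end{theorem}

\subsection{Overview of the proof}
To explain the idea, suppose that $L=\Q_p$ and that the weights are $0,1$. There are three steps.

First, some nilpotent element $e\in\mathfrak{sl}_2(E)$ whose kernel is an irrational line kills a nonzero vector of $\Pi(\rho)^{\la}$, after enlarging $E$ (Proposition \ref{prop:nilp}). This uses only admissibility. Modulo $p$ it comes down to the fact that a closed curve in the affine space of binary quadratic forms meets infinitely many of the planes of forms having a given root.

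Second, let $y\in\mathbb P^1$ be the point defined by $e$, let $x$ be a coordinate vanishing at $y$, and let $Y=\pi_{\HT}^{-1}(y)$. Unless there is already a locally algebraic vector, we obtain a coherent cohomology class of highest weight $-2$. Geometric Sen theory shows that it is the class $[g/x]$ of a simple pole along $Y$. Here $g$ is a Hecke eigenfunction of finite level defined near $Y$ (Proposition \ref{prop:germ}).

Third, this class has two Galois-invariant lifts to $B_{\dR}^+/t^2$. One comes from the de Rham condition and is killed by the Casimir operator. The other is written down in terms of periods, and the Casimir operator sends it to a multiple of $t\,[\mathrm dg/x^2]$. The difference of the two lifts is killed by the Casimir operator because of its Sen weight. So $[\mathrm dg/x^2]=0$, which means that $\mathrm dg$ extends to the whole curve (Proposition \ref{prop:extend}). If $\mathrm dg\ne0$, it is a classical eigenform. If $\mathrm dg=0$, then $g|_Y$ is an automorphic form on a definite inner form of $G$, and we apply the Jacquet--Langlands correspondence.

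\subsection{Relation to earlier work}
The proofs in \cite{Pan26,QS25} construct two differential operators on the sheaf of locally analytic functions and identify their composite with a geometric Fontaine operator. They then compute its cohomology on the whole flag variety, using the rigid cohomology of Igusa curves on the ordinary locus and a comparison of locally analytic vectors on the Lubin--Tate and Drinfeld towers on the supersingular locus. The classicality theorems of \cite{Mat25,LSW26,Jia26a,Jia26b} also go through the Fontaine operator, and \cite{Jia26b} gives a new computation of it by means of analytic stacks and Vinberg semigroups.

We use none of these constructions, and no result proved in \cite{QS25}. Our inputs are the theory of admissible representations and the general facts stated in \S\ref{sec:curve}: the congruence relation, the comparison theorems, geometric Sen theory, and supersingular uniformization together with the Jacquet--Langlands correspondence. The earlier proof relies on these as well. On the other hand, we obtain only classicality, and not the description of $\Pi(\rho)^{\sigma\text{-}\la}$ or the other results of \cite{QS25}.

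Several ideas are borrowed. For a \emph{rational} Borel subalgebra, Pan \cite{Pan22} related highest weight vectors to overconvergent modular forms. Jiang \cite{Jia23} showed that the Fontaine operator on these is the theta operator, and deduced classicality for overconvergent eigenforms. This is the closest precedent for our second and third steps. In that setting, however, the existence of an eigenform is a deep matter: Pan obtains it from Colmez's Kirillov model (see \cite[\S3.1]{Pan26b}). The new point here is that existence becomes elementary for an irrational Borel subalgebra.

The reduction to commutative algebra in \S\ref{sec:hw} follows \cite{ST03,AW13}. The Taylor expansion in Lemma \ref{lem:taylor} is that of \cite{BC16}. The evaluation of modular forms on a supersingular fibre is due to Howe \cite{How18}. The Casimir operator is already compared with the Galois action in \cite[\S6]{Pan26}. Formula \eqref{eq:capelli} is a form of the Capelli identity for the period matrix, which is used in \cite{Jia26b}, and the resulting recursion is the harmonic extension argument of \cite{GJMS92}.

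\subsubsection*{Organization of the paper}
In \S\ref{sec:hw} we prove the existence of highest weight vectors. In \S\ref{sec:curve} we state the facts about unitary Shimura curves that we use. In \S\ref{sec:germ} we attach a germ of a modular form to a highest weight vector. In \S\ref{sec:dR} we compare the two lifts and prove Theorem \ref{thm:main}.

\subsubsection*{Notations and conventions}
We embed $E$ in an algebraic closure $\bar L$ of $L$ so that $\sigma$ becomes the inclusion $L\subset E$. Let $C$ be the completion of $\bar L$. Both $C$ and $B^+_{\dR}$ are then $E$-algebras with an action of $\Gal_E$. We write $\chi$ for the cyclotomic character, $(n)$ for the twist by $\chi^n$, and $t\in B_{\dR}^+$ for the period of $\chi$. Theorem \ref{thm:main} is insensitive to replacing $E$ by a finite extension, and we do so freely. Let $\fs\cong\mathfrak{sl}_2(E)$ be the derived algebra of $\fg_\sigma$. Its Casimir element is $\Omega=h^2+2h+4fe$, for any $\mathfrak{sl}_2$-triple $(e,h,f)$. ``Locally analytic'' always means locally $\Q_p$-analytic.

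\section{Highest weight vectors in locally analytic representations}\label{sec:hw}
In this section we show that a suitable nilpotent element of $\fs$ has a nonzero kernel on an admissible representation. No geometry is involved.

\subsection{An index computation}
\begin{lemma}\label{lem:index}
Let $\mathbb F$ be an algebraically closed field, and let $N$ be a finitely generated module over the polynomial ring $\mathbb F[e_0,h_0,f_0]$ with $\dim_{\mathbb F}N=\infty$. Put $n_y=e_0+yh_0-y^2f_0$. For infinitely many $y\in\mathbb F$, the kernel of $n_y$ on $N$ is finite-dimensional and
\[
\dim\ker(n_y|N)<\dim\coker(n_y|N).
\]
\end{lemma}
\begin{proof}
Let $N_0\subset N$ be the largest submodule supported at the origin, and let $N_1=N/N_0$. Then $N_0$ is finite-dimensional, the support $Z\subset\mathbb F^3$ of $N_1$ is closed and infinite, and the origin is not an associated prime of $N_1$. Any three of the $n_y$ generate the ideal of the origin. So each associated prime of $N_1$ contains at most two of them, and $n_y$ is injective on $N_1$ for all but finitely many $y$.

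We claim that $Z$ meets the plane $n_y=0$ for infinitely many $y$. Suppose not. Then $0\notin Z$, and the roots in $\mathbb P^1$ of all the binary forms $e_0X^2+h_0XY-f_0Y^2$ with $(e_0,h_0,f_0)\in Z$ lie in one finite set. A nonzero form is determined up to a scalar by its roots. Thus $Z$ lies in finitely many lines through $0$. Being closed and infinite, it contains one of these lines, and so contains $0$. This is a contradiction.

Take $y$ with both properties. Then $N_1/n_yN_1\ne0$ by Nakayama's lemma. The snake lemma gives $\ker(n_y|N)=\ker(n_y|N_0)$ and an exact sequence
\[
0\to\coker(n_y|N_0)\to\coker(n_y|N)\to N_1/n_yN_1\to0 .
\]
The kernel and cokernel of $n_y$ on $N_0$ have the same dimension, so the lemma follows.
\end{proof}

\subsection{Admissible representations}
We recall the following from \cite[\S\S3, 4 and 6]{ST03}. Let $K$ be a uniform pro-$p$ group and $(X_i)$ a $\mathbb Z_p$-basis of its Lie lattice. In the distribution algebra $\Lambda$ of $K$ over $E$, put $b_i=\exp(X_i)-1$, so that $X_i=\log(1+b_i)$. For $\varrho\in p^{\Q}$ less than and close to $1$, let $\Lambda_\varrho$ be the completion of $\Lambda$ for the norm $\|\sum c_\alpha b^\alpha\|=\sup|c_\alpha|\varrho^{|\alpha|}$. It is a Noetherian Banach algebra. If $\varrho\in|E^\times|$, the reduction of its unit ball is the \emph{commutative} polynomial ring in the rescaled $b_i$ \cite[Theorem 4.5]{ST03}. An admissible locally analytic representation $\cV$ is reflexive. Its dual $\cV'$ is the inverse limit of the finitely generated modules $\Lambda_\varrho\otimes_\Lambda\cV'$, and has dense image in each of them.

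\begin{proposition}\label{prop:nilp}
Let $\cV\ne0$ be an admissible locally analytic representation of $\GL_2(L)$ over $E$. Assume that the centre of $\fg_\sigma$ and all $\fg_\eta$, $\eta\ne\sigma$, act by scalars. After enlarging $E$, there is a nonzero nilpotent $e\in\fs$ such that $e$ is not injective on $\cV$, and the kernel of $e$ on $E^2$ is not defined over $L$.
\end{proposition}
\begin{proof}
Let $K$ be the uniform subgroup with Lie lattice $\mathfrak k=p^2(\mathfrak{sl}_2(\cO_L)\oplus\cO_L)$. Choose $\varrho$ close to $1$ such that $M=\Lambda_\varrho\otimes_\Lambda\cV'$ is nonzero and $\max_{m\geq1}\varrho^m/|m|$ is attained at a single $m$. Enlarge $E$ so that $\varrho\in|E^\times|$, and let $\kappa\in E$ have absolute value $|m|/\varrho^m$ for this $m$. Then $\kappa X_i$ lies in the unit ball of $\Lambda_\varrho$ and reduces to a nonzero multiple of the $m$-th power of the $i$-th variable.

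Let $M^\circ\subset M$ be the lattice spanned over this unit ball by finitely many generators of $M$, and let $\bar M$ be its reduction modulo a uniformizer of $E$. By the above, $\kappa\mathfrak k\otimes_{\mathbb Z_p}\cO_E$ preserves $M^\circ$ and acts on $\bar M$ by commuting operators, and $\bar M$ is finitely generated over the algebra they generate. The projection of $\kappa\mathfrak k\otimes\cO_E$ to $\fs$ is $\kappa p^2\mathfrak{sl}_2(\cO_E)$. The action of an element differs from that of its projection by a scalar. These scalars lie in $\cO_E$ if $\varrho$ was chosen close enough to $1$, since $\kappa\to0$ as $\varrho\to1$. Let $e_0,h_0,f_0$ be $\kappa p^2$ times the standard basis of $\mathfrak{sl}_2$. We conclude that $\bar M$ is a finitely generated module over the polynomial ring in $e_0,h_0,f_0$.

For $y\in\cO_E$, the element $n_y=e_0+yh_0-y^2f_0$ is nilpotent, and its kernel on $E^2$ is spanned by $(1,-y)$. It suffices to find $y\notin L$ such that $n_yM$ is not dense in $M$. Indeed, a nonzero continuous functional on $M$ vanishing on $n_yM$ is a nonzero vector of $\cV''=\cV$ killed by $n_y$.

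If $\bar M$ is finite-dimensional, then so is $M$, and every $n_y$ acts nilpotently on it. Otherwise, after enlarging $E$, choose $y\in\cO_E$ whose reduction satisfies Lemma \ref{lem:index} and is not in the residue field of $L$. Write $M^\circ=M_1\oplus M_2$, where $M_2$ is closed and $M_1$ is free of finite rank and lifts $\ker(n_y|\bar M)$. The reduction of $n_y:M_2\to M^\circ$ is injective. Hence $Q=M^\circ/n_yM_2$ is complete and torsion-free, with reduction $\coker(n_y|\bar M)$. By Lemma \ref{lem:index}, the dimension of $Q[1/p]$ exceeds the rank of $M_1$. Therefore $M/n_yM=Q[1/p]/n_yM_1[1/p]$ is a nonzero Banach space.
\end{proof}

\section{Unitary Shimura curves at finite and infinite level}\label{sec:curve}
In this section we state the known results that we need and draw some routine consequences. From now on, $\rho$ is as in Theorem \ref{thm:main}.

\subsection{The curves and their Hecke operators}\label{ss:curves}
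We follow \cite{Car86}. Let $F=F^+\mathcal E$, with $\mathcal E$ an imaginary quadratic field in which $p$ splits. Let $D$ be a quaternion division algebra over $F^+$, split at $v$ and at exactly one real place. Consider the group $G^\sharp=(D^\times\times F^\times)/(F^+)^\times$ over $\Q$, where $(F^+)^\times$ is embedded antidiagonally, and put $\nu(g,\zeta)=\Nrd(g)N_{F/F^+}(\zeta)$. The unitary similitude group $G\subset G^\sharp$ is the preimage of $\mathbb G_{m,\Q}$ under $\nu$. Its Shimura curves $X_K$ are projective moduli spaces of abelian varieties. We have $G(\Q_p)=\GL_2(L)\times G_p^v$, and as in \cite[\S3.1]{QS25} the tame level is a product $K^v=K^pK^v_p$.

An algebraic representation $\xi$ of $\Res_{L/\Q_p}\GL_2$ over $E$ defines a local system on $X_K$, again denoted $\xi$. We write $H^i(X_K,\xi)$ for its geometric \'etale cohomology. The action of $\Gal_F$ on $H^0$ and $H^2$ is abelian.

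Let $S\ni p$ be a finite set of primes outside which $F$, $D$ and $K^p$ are unramified. Let $\fq$ be a prime of $F$ whose norm is a prime $q\notin S$. The congruence relation \cite[\S10]{Car86} says that
\begin{equation}\label{eq:congruence}
\Fr_\fq^2-T_\fq\Fr_\fq+qS_\fq=0
\end{equation}
on all $H^i(X_{K^pK_p},\xi)$ and on completed cohomology. Here $T_\fq$ is the Hecke operator, of degree $q+1$, of an element $g_\fq\in G(\Q_q)$, and $S_\fq$ is a central element congruent to $g_\fq^2$ modulo the derived group. The derived group acts trivially on the set of connected components of the tower, so $T_\fq^2-(q+1)^2S_\fq$ kills $\tilde H^0(K^p,E)$.

Let $\mathcal P$ be the set of such $\fq$ for which $\rho(\Fr_\fq)$ is not scalar. Since the $\sigma$-Hodge--Tate weights are distinct, $\rho$ is not scalar on any open subgroup. By Chebotarev's theorem, the Frobenius elements at $\mathcal P$ are therefore dense in $\Gal_{F,S}$. Let $\T$ be the $E$-algebra generated by $T_\fq$ and $S_\fq$ for $\fq\in\mathcal P$.

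\begin{lemma}\label{lem:hecke}
The algebra $\T$ acts on $\Pi(\rho)$ by a character $\lambda$, with $\lambda(T_\fq)=\tr\rho(\Fr_\fq)$ and $q\lambda(S_\fq)=\det\rho(\Fr_\fq)$. There is $T_0\in\T$ which kills $\tilde H^0(K^p,E)$ and satisfies $\lambda(T_0)=1$.
\end{lemma}
\begin{proof}
As $\rho$ is absolutely irreducible, $\rho\otimes\Pi(\rho)$ injects into $\tilde H^1(K^v,E)$. The first assertion follows by comparing \eqref{eq:congruence} on this subspace with the Cayley--Hamilton identity, because $1$ and $\rho(\Fr_\fq)$ are linearly independent. Suppose that $\lambda(T_\fq^2-(q+1)^2S_\fq)=0$ for all $\fq\in\mathcal P$. Then the semisimple representation $\rho\otimes\rho^\vee$ has trace $2+\chi+\chi^{-1}$, which contradicts Schur's lemma. So we can take for $T_0$ a multiple of some $T_\fq^2-(q+1)^2S_\fq$.
\end{proof}

By Hochschild--Serre, $T_0$ kills the kernel of $\tilde H^1(K^v,E)\to\tilde H^1(K^p,E)$. We may thus view $\rho\otimes\Pi(\rho)$ inside $\tilde H^1(K^p,E)^{K_p^v}$.

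\begin{lemma}\label{lem:criterion}
For given $\xi$ and $K_v$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H^i(X_{K^vK_v},\xi^\vee)$ contains a $\lambda$-eigenvector for some $i$;
\item $\rho\subset H^1(X_{K^vK_v},\xi^\vee)$;
\item $\Hom_{K_v}(\xi,\Pi(\rho))\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). By \eqref{eq:congruence} and density, every $\gamma\in\Gal_F$ acting on the $\lambda$-eigenspace is annihilated by the characteristic polynomial of $\rho(\gamma)$. By \cite{BLR91}, a representation with this property is a sum of copies of $\rho$. This forces $i=1$ and gives (ii). By Hochschild--Serre, $T_0$ kills the kernel and cokernel of
\[
H^1(X_{K^vK_v},\xi^\vee)\to\Hom_{K_v}(\xi,\tilde H^1(K^v,E)),
\]
and $\Gal_F$ acts on the kernel through an abelian quotient. The second fact shows that (ii) implies (iii). The first shows that the map is bijective on $\lambda$-eigenspaces, so (iii) implies (i).
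\end{proof}

\subsection{Automorphic sheaves and period sheaves}\label{ss:sheaves}
Let $\cX_K$ be the adic space of $X_K$ over $E$. Let $\cX_\infty\sim\varprojlim_{K_p\subset G(\Q_p)}\cX_{K^pK_p,C}$ be the perfectoid curve with full level at $p$ \cite[Theorem IV.1.1]{Sch15}, and let $\hat\cO$ be its structure sheaf. Let $\cU\subset\cX_{K^pK_p}$ be open, with preimage $\cU_\infty\subset\cX_\infty$. The sections of a vector bundle over $\cU$ are exactly the sections of its pullback to $\cU_\infty$ which are fixed by $K_p\times\Gal_E$ \cite[Corollary 6.19]{Sch13}.

The $p$-divisible group of the universal abelian scheme has a direct factor $\mathcal G$ which is an $\cO_L$-module of dimension $1$ and height $2$. The local system $V_\eta=V_p\mathcal G\otimes_{L,\eta}E$ comes from a two-dimensional representation of the $\eta$-factor of $\Res_{L/\Q_p}\GL_2$, and identifies $\fg_\eta$ with $\mathfrak{gl}(V_\eta)$. Every irreducible $\xi$ is a tensor product of symmetric powers and powers of determinants of the $V_\eta$. So the relative comparison theorem \cite[Theorem 8.8]{Sch13} gives a filtered bundle with connection $\xi_{\dR}$ and an isomorphism
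\[
\xi\otimes_E\cO\B_{\dR}\cong\xi_{\dR}\otimes\cO\B_{\dR}
\]
compatible with filtrations, connections and Hecke correspondences. In particular, a horizontal section of $\Fil^0\xi_{\dR}$ over $\cU$ defines a section of $\xi\otimes_E\B^+_{\dR}$ over $\cU_\infty$ fixed by $K_p\times\Gal_E$. The same holds for Tate twists of $\xi$. By \cite[Theorem 8.4]{Sch13}, the Hodge--de Rham spectral sequence of $\xi_{\dR}$ degenerates, and $H^i_{\dR}(\cX_K,\xi_{\dR})$ and $H^i(X_K,\xi)$ become isomorphic Hecke modules over $B_{\dR}$.

For $\eta\ne\sigma$, the filtration of $V_{\eta,\dR}$ is concentrated in degree $0$. Put $V=V_\sigma$ and $\cD=(V^\vee)_{\dR}$. The filtration of $\cD$ has jumps in degrees $0$ and $1$, and the Kodaira--Spencer map $\Fil^1\cD\to\gr^0\cD\otimes\Omega^1$ is an isomorphism. Put $\omega=(\gr^0\cD)^{-1}$. On $\cX_\infty$ we have the Hodge--Tate sequence
\begin{equation}\label{eq:HT}
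0\to(\Fil^1\cD)^{-1}\otimes\hat\cO(1)\to V\otimes_E\hat\cO\to\omega\otimes\hat\cO\to0 .
\end{equation}
It defines the period map $\pi_{\HT}:\cX_\infty\to\fl$ to the projective line of rank one quotients of $V$. This map is equivariant for $\GL_2(L)\times\Gal_E$, and invariant under $G^v_p$ and the Hecke correspondences away from $p$.

Finally, for $m\ge1$ the primitive comparison theorem gives equivariant isomorphisms
\begin{equation}\label{eq:primitive}
\tilde H^i(K^p,E)\,\hat\otimes_E\,B^+_{\dR}/t^m\cong H^i(\cX_\infty,\B^+_{\dR}/t^m).
\end{equation}
For $m=1$ this is \cite[Theorem IV.2.1]{Sch15}, and the general case follows by the five lemma. The right side is computed by the \v Cech complex of a finite affinoid perfectoid cover. This is a complex of Banach spaces, and \eqref{eq:primitive} is a topological isomorphism by the open mapping theorem.

\subsection{Geometric Sen theory}\label{ss:sen}
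Write $\fg=\Lie G(\Q_p)\otimes_{\Q_p}E=\fs\oplus Ez\oplus\fg'$. Here $z\in\fg_\sigma$ acts as the identity on $V$, and $\fg'$ is the sum of $\Lie G^v_p\otimes E$ and the $\fg_\eta$ with $\eta\ne\sigma$. Let $\cO^{\la}\subset\hat\cO$ be the sheaf on $\cX_\infty$ of $G(\Q_p)$-locally analytic sections. The Lie algebroid $\cO_{\fl}\otimes\fg$ acts on it. Let $\mathfrak p^0\subset\cO_{\fl}\otimes\fg$ be the subsheaf preserving the filtration \eqref{eq:HT}, and let $\mathfrak n^0$ be the Lie algebra of its unipotent radical. The following theorem is due to Pan \cite{Pan22} for modular curves and to Rodr\'iguez Camargo for all Shimura varieties. The three statements are in \cite[\S1.1]{RC22}, and are proved in \S\S6--7 there.

\begin{theorem}\label{thm:sen}
\begin{enumerate}[(i)]
\item There are natural isomorphisms $(\tilde H^i(K^p,E)\hat\otimes_EC)^{\la}\cong H^i(\cX_\infty,\cO^{\la})$.
\item The sheaf $\cO^{\la}$ is killed by $\mathfrak n^0$.
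\item The sheaf $\cO^{\la}$ and its cohomology admit an arithmetic Sen operator. It is the action of the element $\Theta\in\mathfrak p^0/\mathfrak n^0$ given by the opposite of the Hodge cocharacter. In particular, if $\Gal_E$ acts on a class $c$ by $\chi^n$, then $\Theta c=nc$.
\end{enumerate}
\end{theorem}

The normalization is that $\Theta$ acts by $-j$ on a Hodge--Tate graded piece which is the $j$-th Tate twist of a bundle of finite level.

We make this explicit. Let $v_1,v_2$ be a basis of $V$, and let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple with $ev_2=v_1$, $fv_1=v_2$ and $ev_1=fv_2=0$. Let $\ell_i$ be the image of $v_i$ in $\omega\otimes\hat\cO$, and put $x=\ell_1/\ell_2$. Then $fx=1$, $hx=2x$ and $ex=-x^2$. Part (ii) says that
\begin{equation}\label{eq:n0}
\ell_2^2e+\ell_1\ell_2h-\ell_1^2f=0
\end{equation}
on $\cO^{\la}$. This operator kills $\ell_1$ and $\ell_2$, so \eqref{eq:n0} holds on every $\omega^n\otimes\cO^{\la}$. Consequently the formulas
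\begin{equation}\label{eq:theta}
\theta=2xf-h\quad(\ell_2\ne0),\qquad\theta=h+2x^{-1}e\quad(\ell_1\ne0)
\end{equation}
define a global operator. It is the element of $\mathfrak p^0/\mathfrak n^0$ coming from $\fs$ which acts by $1$ on the quotient in \eqref{eq:HT} and by $-1$ on the subobject. Hence it is independent of the basis, and it commutes with $\cO_{\fl}$ and $\fg$. On the chart $\ell_2\ne0$ we get
\begin{equation}\label{eq:local}
h=2xf-\theta,\qquad e=x\theta-x^2f,\qquad\text{and hence}\qquad\Omega=\theta(\theta+2).
\end{equation}
The last identity holds everywhere, since the basis is arbitrary. By \eqref{eq:HT}, the component of $\Theta$ in $\fg_\sigma$ is $(\theta-z)/2$. Its component in $\fg_\eta$ is zero for $\eta\ne\sigma$. Thus
\begin{equation}\label{eq:Theta}
\Theta=\tfrac12(\theta-z)+(\text{a central element of }\Lie G_p^v\otimes E).
\end{equation}
We also note that $\ell_1$ is not a zero divisor. Indeed, if $x\phi=0$ in $\cO^{\la}$, then applying $f$ gives $\phi=-xf\phi$. So $\phi^2=0$, and $\phi=0$ as $\hat\cO$ is reduced.

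\subsection{A supersingular fibre}\label{ss:fibre}
Let $\bar D$ be the totally definite quaternion algebra obtained from $D$ by changing the invariants at $v$ and at the split real place. Define $\bar G\subset\bar G^\sharp$ from $\bar D$ as in \S\ref{ss:curves}. Then $\bar G(\A^\infty)=\bar D_v^\times\times G^v$, and $\bar G(\Q)$ acts on $\xi\otimes_EC$ through $\bar D_v^\times$. Let $y\in\fl(E)$ be a point which is not $L$-rational, and put $Y=\pi_{\HT}^{-1}(y)$.

Ordinary points have $L$-rational Hodge--Tate period, so $Y$ lies in the supersingular locus. This locus is uniformized by a Rapoport--Zink tower with an action of $\bar G(\Q_p)$, on which the connection $\xi_{\dR}$ is constant \cite[\S11]{Car86}, \cite[Proposition 5.15 and Theorem 6.36]{RZ96}. The fibres of the Hodge--Tate period map on that tower are the $\bar G(\Q_p)$-orbits, by \cite[Theorems A and B]{SW13}. We use these results in the following form; compare \cite[\S5]{How18}.

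\begin{theorem}\label{thm:unif}
The fibre $Y$ is a profinite set of $C$-points. It is Hecke- and $G_p^v$-equivariantly a finite disjoint union of copies of $\bar G(\Q)\backslash\bar G(\A^\infty)/K^p$. On each copy, a horizontal section of $\xi_{\dR}$ defined near $Y$ restricts, equivariantly, to a locally constant function $\phi:\bar G(\A^\infty)\to\xi\otimes_EC$ with $\phi(\gamma g)=\gamma\phi(g)$ for $\gamma\in\bar G(\Q)$.
\end{theorem}

\begin{proposition}\label{prop:JL}
Let $\cU\subset\cX_{K^vK_v}$ be a Hecke-stable open subset containing the image of $Y$. Suppose that $(\xi^\vee)_{\dR}$ has a horizontal $\lambda$-eigensection over $\cU$ whose germ along $Y$ is nonzero. Then the conditions of Lemma \ref{lem:criterion} hold after shrinking $K_v$.
\end{proposition}
\begin{proof}
A horizontal section which vanishes at a point vanishes near it. So Theorem \ref{thm:unif} gives a nonzero $K^v$-invariant algebraic automorphic form on $\bar G$, with values in $\xi^\vee$ and eigenvalue $\lambda$. It remains to transfer it to $G$.

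Fix $C\cong\mathbb C$. We get an automorphic representation of $\bar G$ with archimedean component $\xi$ and a $K^v$-fixed $\lambda$-eigenvector. Since $\bar G$ and $\bar G^\sharp$ have the same derived group, it is a constituent of the restriction of an automorphic representation of $\bar G^\sharp$ \cite[Chapter 4]{HS12}, \cite{LS19}. The latter is the product of an automorphic representation of $\bar D^\times$ and a Hecke character of $F$. Transfer the first factor to $D^\times$ by \cite[\S\S14, 16]{JL70}, or through the reduced norm if it is one-dimensional. We obtain an automorphic representation of $G^\sharp$ with the same components away from $v$ and the split real place. At that real place it is the discrete series, respectively a character, with the same infinitesimal and central characters as before. It contains a $K^v$-fixed $\lambda$-eigenform $\phi\ne0$.

We have $G^\sharp(\A)=G^\sharp(\Q)\,\A_F^\times\,G(\A)\,G^\sharp(\mathbb R)$. Indeed, $(F^+)^\times N_{F/F^+}\A_F^\times$ has index two in $\A_{F^+}^\times$, and it does not contain the idele which is $-1$ at the split real place and $1$ elsewhere. So every finite idele of $F^+$ is a norm from $F$ times an element of $(F^+)^\times$ positive at the other real places. Such an element is a reduced norm from $D$. Applying this to the values of $\nu$ gives the decomposition.

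Hence some $G^\sharp(\mathbb R)$-translate of $\phi$ has nonzero restriction to $G(\A)$. This restriction is a $K^v$-fixed $\lambda$-eigenform, and the automorphic representations of $G$ which it generates are cohomological for $\xi^\vee$. Matsushima's formula gives condition (i) of Lemma \ref{lem:criterion}.
\end{proof}

\section{From highest weight vectors to germs of modular forms}\label{sec:germ}
In this section we apply Proposition \ref{prop:nilp} to $\Pi(\rho)$, and show that the resulting cohomology class is a simple pole along one fibre of $\pi_{\HT}$.

\subsection{The infinitesimal character}
By hypothesis (2), $B_{\dR}\otimes_E\rho=B_{\dR}\otimes_ED_{\dR,\sigma}(\rho)$ as filtered $\Gal_E$-modules. Take a basis of $D_{\dR,\sigma}(\rho)$ adapted to the filtration and multiply its members by powers of $t$. For a suitable integer $a$, we obtain a basis $b_1,b_2$ of $B_{\dR}^+\otimes_E\rho(-a)$ such that
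\begin{equation}\label{eq:basis}
\gamma b_1=b_1,\qquad\gamma b_2=\chi(\gamma)^{-k}b_2\qquad(\gamma\in\Gal_E).
\end{equation}
By hypothesis (1), there is an irreducible algebraic representation $W'$ of $\prod_{\eta\ne\sigma}\GL_2$ such that
\[
\cV=\{u\in(\Pi(\rho)\otimes W^\vee)^{\la}:\fg'u=0\}\ne0,\qquad\text{where }W=(\det V)^{-a}\otimes W'.
\]
By \cite[Theorem 7.1 and Proposition 6.4]{ST03}, $\cV$ is an admissible locally analytic representation of $\GL_2(L)$. From now on we put
\[
\xi=\Sym^{k-1}V\otimes W,\qquad\cW=(W^\vee(-a))_{\dR},\qquad\cF=\cO^{\la}\otimes_EW^\vee(-a).
\]
The filtration of $\cW$ is concentrated in degree $0$, so $\cF\cong\cW\otimes\cO^{\la}$ compatibly with all actions. As $\fs$ acts trivially on $W$, the formulas \eqref{eq:n0}--\eqref{eq:local} hold on $\cF$. For $m\ge1$ put
\[
H_m=\bigl(\tilde H^1(K^p,E)\hat\otimes_EB_{\dR}^+/t^m\bigr)\otimes_EW^\vee(-a).
\]
We omit $\cX_\infty$ from the notation for cohomology. By Theorem \ref{thm:sen}(i), $H_1^{\la}=H^1(\cF)$, and $T_0$ kills $H^0(\cF)$. Tensoring with $W^\vee(-a)$ adds $2a$ to $z$ and $-a$ to the Sen operator, so \eqref{eq:Theta} also holds for $\cF$. In particular, for $c\in H^1(\cF)$:
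\begin{equation}\label{eq:sen}
\text{if $\fg'c=0$ and $\Gal_E$ acts on $c$ by $\chi^{-j}$, then }\theta c=(z-2j)c .
\end{equation}
Evaluation at $b_i$ gives continuous maps $\cV\to H_m$, $u\mapsto u(b_i)$, equivariant for $\GL_2(L)\times K_p^v$ and $\T$. They are injective already for $m=1$, because $\rho\otimes\Pi(\rho)$ injects into $\tilde H^1(K^p,E)$.

\begin{lemma}\label{lem:inf}
On $\cV$ we have $z=k-1$ and $\Omega=k^2-1$.
\end{lemma}
\begin{proof}
By \eqref{eq:basis} and \eqref{eq:sen}, $\theta$ acts on the two copies of $\cV$ in $H^1(\cF)$ as $z$ and as $z-2k$. So $\Omega=z(z+2)=(z-2k)(z-2k+2)$ on $\cV$, by \eqref{eq:local}. The difference of the two expressions is $4k(z-k+1)$.
\end{proof}

\begin{lemma}\label{lem:hw}
After enlarging $E$, at least one of the following holds.
\begin{enumerate}[(i)]
\item $\Hom_{K_v}(\xi,\Pi(\rho))\ne0$ for some $K_v$.
\item There are a basis $v_1,v_2$ of $V$, with the line $Ev_1$ not defined over $L$, and a nonzero $u\in\cV$ with $eu=0$ and $hu=-(k+1)u$.
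\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:inf}, Proposition \ref{prop:nilp} applies to $\cV$. Choose a basis of $V$ adapted to the element $e$ which it provides. The kernel of $e$ on $\cV$ is nonzero and $h$-stable, and $h(h+2)=k^2-1$ on it. So it contains a vector $u\ne0$ of weight $-k-1$ or $k-1$. In the first case (ii) holds. In the second case $f^ku$ is killed by $e$ and has weight $-k-1$, so (ii) holds unless $f^ku=0$. If $f^ku=0$, then $u$ generates a copy of $\Sym^{k-1}V$ under $\fg$. This gives a nonzero $\fg$-equivariant map $\xi\to\Pi(\rho)^{\la}$, which is equivariant for some open subgroup $K_v$.
\end{proof}

In case (i), Theorem \ref{thm:main} follows from Lemma \ref{lem:criterion}. \emph{From now on we assume that (ii) holds.} We use the notation of \S\ref{ss:sen} for this basis. Let $y\in\fl$ be the point $x=0$, and let $Y=\pi_{\HT}^{-1}(y)$. The nonzero class $c=u(b_1)\in H^1(\cF)$ is fixed by $\Gal_E\times K_p^v$, is a $\lambda$-eigenvector, and satisfies
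\begin{equation}\label{eq:c}
ec=0,\qquad hc=-(k+1)c,\qquad\theta c=zc=(k-1)c,\qquad\fg'c=0 .
\end{equation}

\subsection{Polar parts along the fibre}
For $r\in p^{\mathbb Z}$ let $Y_r\subset\cX_\infty$ be the locus $|x|\le r$. By quasi-compactness, the $Y_r$ form a basis of neighbourhoods of $Y$. Let $R=\varinjlim_r\cF(Y_r)$ be the space of germs of sections of $\cF$ along $Y$. The cokernel of the injection $\ell_1^n:\cF\to\omega^n\otimes\cF$ is supported on the profinite set $Y$, on which taking sections is exact. So there is an exact sequence
\begin{equation}\label{eq:polar}
H^0(\omega^n\otimes\cF)\xrightarrow{\ \ell_1^{-n}\ }x^{-n}R/R\xrightarrow{\ [\,\cdot\,]\ }H^1(\cF)\xrightarrow{\ \ell_1^n\ }H^1(\omega^n\otimes\cF).
\end{equation}
Concretely, $[\phi]$ is the Mayer--Vietoris boundary of the restriction of $\phi$ to the locus $|x|=r$, for the cover of $\cX_\infty$ by $|x|\le r$ and $|x|\ge r$, with $r$ small.

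\begin{lemma}\label{lem:taylor}
Let $R^f\subset R$ be the kernel of $f$. Then $R=R^f\oplus xR$.
\end{lemma}
\begin{proof}
For $\alpha\in R$ consider the series
\[
\mathrm{pr}(\alpha)=\sum_{j\ge0}\frac{(-x)^j}{j!}f^j\alpha .
\]
The germ $\alpha$ lies in the Banach space of $K$-analytic sections over some $Y_{r_0}$, for a small open subgroup $K\subset G(\Q_p)$. The operator $f$ is bounded on this space, so $\|f^j\alpha/j!\|\le N^j\|\alpha\|$ for some $N$. Take $r<\min(r_0,1/N)$. Then take $K'\subset K$ so small that it stabilizes $Y_r$ and that $x$ has $K'$-analytic norm at most $r$ on $Y_r$. The series converges in the $K'$-analytic sections over $Y_r$, and the same estimate shows that $\alpha-\mathrm{pr}(\alpha)\in xR$. Since $fx=1$, the sums $f\,\mathrm{pr}(\alpha)$ and $\mathrm{pr}(x\alpha)$ telescope to zero. Finally, $\mathrm{pr}$ is the identity on $R^f$.
\end{proof}

As $f\ell_2=0$, the lemma also holds for germs of sections of $\omega^n\otimes\cF$.

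\begin{proposition}\label{prop:germ}
For $r$ and $K_v$ small, let $\cU\subset\cX_{K^vK_v}$ be the Hecke-stable open subset with preimage $Y_r$. There is a $\lambda$-eigensection $g$ of $\omega^{1-k}\otimes\cW$ over $\cU$ such that
\[
c=[\,g\,\ell_2^{k-1}/x\,].
\]
In particular the germ of $g$ along $Y$ is nonzero.
\end{proposition}
\begin{proof}
By \eqref{eq:n0} and \eqref{eq:theta}, $\ell_1(\theta-h)=2\ell_2e$ as maps $\cF\to\omega\otimes\cF$. Applying this to $c$ and using \eqref{eq:c}, we get $2k\,\ell_1c=0$. By \eqref{eq:polar} and Lemma \ref{lem:taylor}, $c=[\alpha_0/x]$ for some $\alpha_0\in R^f$.

We claim that for $\alpha\in R^f$,
\begin{equation}\label{eq:kernel}
[\alpha/x]=0\quad\Longrightarrow\quad T_0(\theta+1)\alpha=0 .
\end{equation}
Indeed, if $[\alpha/x]=0$, there is a global section $\phi$ of $\cF$ with a simple pole along $Y$, whose germ is $\alpha/x+\alpha'$ with $\alpha'\in R$. By \eqref{eq:local}, the germ of $e\phi$ is $(\theta+1)\alpha+e\alpha'$, and $e\alpha'\in xR$. So $e\phi$ has no pole. It lies in $H^0(\cF)$ and is killed by $T_0$. Hence $T_0(\theta+1)\alpha\in R^f\cap xR=0$.

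Put $\alpha=k^{-1}T_0(\theta+1)\alpha_0\in R^f$. By \eqref{eq:c} we still have $c=[\alpha/x]$. Let $A$ be one of the operators
\[
\theta-(k-1),\qquad z-(k-1),\qquad X\in\fg',\qquad T-\lambda(T)\ \ (T\in\T),\qquad\gamma-1\ \ (\gamma\in\Gal_E\times K^v_p).
\]
It commutes with $x$, $f$, $\theta$, $T_0$ and $[\,\cdot\,]$, and it kills $c$. Applying \eqref{eq:kernel} to $A\alpha_0$ gives $A\alpha=0$.

Let $g=\alpha/\ell_2^{k-1}$. By \eqref{eq:local}, $h\alpha=-(k-1)\alpha$ and $e\alpha=(k-1)x\alpha$. So $\fg$ acts on $\alpha$ exactly as it acts on $\ell_2^{k-1}$, and $\fg$ kills $g$. Being locally analytic, $g$ is fixed by an open subgroup $K_v\subset\GL_2(L)$. It is also fixed by $\Gal_E\times K_p^v$, so it descends to $\cU$.

The identities above are identities of germs, and we check that they hold over a single $Y_r$. For $\fg$ this is clear, as $\fg$ is finite-dimensional. So $g$ is a section of a vector bundle on a quasi-compact smooth curve of finite level over $C$, and so is $Ag$ for each of the remaining operators $A$. By the identity theorem, $Ag$ vanishes on every connected component which meets the image of $Y$. These components contain the image of some $Y_r$, independent of $A$.
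\end{proof}

\section{The de Rham condition and the theta operator}\label{sec:dR}
So far we have used only the Hodge--Tate decomposition of $\rho$. In this section we use the lift of $c$ to $H_{k+1}$ to show that the theta operator sends $g$ to a global form.

\subsection{The theta operator}\label{ss:theta}
A connection on a smooth curve is trivial on a small disc around any $C$-point. By Theorem \ref{thm:unif}, the image of $Y$ in $\cX_{K^vK_v,C}$ is covered by finitely many such discs. We can take them to be disjoint and defined over a finite extension of $E$. After enlarging $E$ and shrinking $r$ and $K_v$, we may therefore assume that over $\cU$ there are horizontal bases $\beta_1,\beta_2$ of $\cD$ and $(\varepsilon_i)$ of $\cW$, such that the image $\bar\beta_2$ of $\beta_2$ generates $\gr^0\cD=\omega^{-1}$.

Put $\tau=\bar\beta_1/\bar\beta_2$. Then $\beta_1-\tau\beta_2$ generates $\Fil^1\cD$, and $\mathrm d\tau$ generates $\Omega^1$ by the Kodaira--Spencer isomorphism. We write $\psi^{(j)}$ for the $j$-th derivative of $\psi\in\cO(\cU)$ with respect to $\tau$. Write $g=\bar\beta_2^{k-1}\sum_ig_i\varepsilon_i$ with $g_i\in\cO(\cU)$.

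Up to a shift of the filtration, $(\xi^\vee)_{\dR}=\Sym^{k-1}\cD\otimes\cW$. Let
\[
\cM=(\Fil^1\cD)^{k-1}\otimes\Omega^1\otimes\cW\subset\Sym^{k-1}\cD\otimes\cW\otimes\Omega^1 .
\]
The global sections of $\cM$ are the classical modular forms attached to $\xi$; they have weight $k+1$ at $\sigma$. We recall the classical construction of the theta operator (Bol's lemma).

\begin{lemma}\label{lem:bol}
There is a unique section $\Phi$ of $\Sym^{k-1}\cD\otimes\cW$ over $\cU$ which lifts $g$ and satisfies $\nabla\Phi\in\cM(\cU)$. It is a $\lambda$-eigensection, and
\[
\nabla\Phi=\frac1{(k-1)!}(\beta_1-\tau\beta_2)^{k-1}\,\mathrm d\tau\sum_ig_i^{(k)}\varepsilon_i .
\]
\end{lemma}
\begin{proof}
Take $\Phi=\sum_i\sum_{j<k}\frac1{j!}g_i^{(j)}(\beta_1-\tau\beta_2)^j\beta_2^{k-1-j}\varepsilon_i$. The sum for $\nabla\Phi$ telescopes to the stated formula. Uniqueness holds because $\nabla:\gr^j\to\gr^{j-1}\otimes\Omega^1$ is injective for $1\le j\le k-1$. By uniqueness, the construction commutes with Hecke operators.
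\end{proof}

The isomorphism $\Fil^1\cD\cong\det\cD\otimes\omega$ sends $\beta_1-\tau\beta_2$ to $(\beta_1\wedge\beta_2)\bar\beta_2^{-1}$. The Kodaira--Spencer isomorphism $\Omega^1\cong\det\cD\otimes\omega^2$, with a suitable sign, sends $\mathrm d\tau$ to $(\beta_1\wedge\beta_2)\bar\beta_2^{-2}$. On $\cX_\infty$, the determinant of \eqref{eq:HT} shows that the period pairing with $t^{-1}v_1\wedge v_2$ trivializes $\det\cD$. Let $\delta$ be the image of $\beta_1\wedge\beta_2$ under this trivialization. Together these maps give an isomorphism, defined on all of $\cX_\infty$,
\begin{equation}\label{eq:M}
\cM\otimes\cO^{\la}\cong\omega^{k+1}\otimes\cF,\qquad(k-1)!\,\nabla\Phi\longmapsto\delta^k\bar\beta_2^{-k-1}\sum_ig_i^{(k)}\varepsilon_i .
\end{equation}
It commutes with $\fs$, $\fg'$, $K^v_p$ and $\T$, and it shifts the action of $z$ by a constant. We use it to identify the two sheaves.

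\subsection{Comparison of two lifts}
\begin{proposition}\label{prop:lifts}
We have $[\nabla\Phi/\ell_1^{k+1}]=0$ in $H^1(\cF)$.
\end{proposition}
\begin{proof}
\emph{Step 1: period coordinates.} By \S\ref{ss:sheaves}, the horizontal sections $\beta_j$ and $\varepsilon_i$ give sections of $V^\vee\otimes\B_{\dR}^+$ and $W^\vee(-a)\otimes\B_{\dR}^+$ over $Y_r$, fixed by $K_vK_p^v\times\Gal_E$. Let $P_{ij}=\langle v_i,\beta_j\rangle\in\B_{\dR}^+(Y_r)$. These periods are fixed by $\Gal_E$, the group $K_vK^v_p$ acts on them through $V$, and $P_{ij}\equiv\ell_i\bar\beta_j$ modulo $t$. Put
\[
P=P_{22},\qquad\tilde x=P_{12}/P,\qquad\tilde\tau=P_{21}/P,\qquad s=(P_{11}P_{22}-P_{12}P_{21})/P^2 .
\]
Then $P$ is a unit, $\tilde x$ and $\tilde\tau$ lift $x$ and $\tau$, and $sP^2\equiv t\delta$ modulo $t^2$. These four elements are killed by $\fg'$, and the rest of $\fg$ acts as follows.
\[
\begin{array}{c|cccc}
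 &P&\tilde x&\tilde\tau&s\\\hline
e&\tilde xP&-\tilde x^2&s&-2\tilde xs\\
h&-P&2\tilde x&0&2s\\
f&0&1&0&0\\
z&P&0&0&0
\end{array}
\]
For $\psi\in\cO(\cU)$ define $\psi(\tilde\tau)=\sum_n\psi^{(n)}\cdot(\tilde\tau-\tau)^n/n!$ in $\cO\B^+_{\dR}(Y_r)$. This element is horizontal, so it lies in $\B_{\dR}^+(Y_r)$. It lifts $\psi$ and is fixed by $\Gal_E$. For $\gamma\in K_vK^v_p$ we have $\gamma\tilde\tau\equiv\tilde\tau$ modulo $t$, and Taylor's formula gives
\[
\gamma(\psi(\tilde\tau))=\psi(\gamma\tilde\tau)\equiv\sum_{n\le k}\psi^{(n)}(\tilde\tau)\frac{(\gamma\tilde\tau-\tilde\tau)^n}{n!}\pmod{t^{k+1}} .
\]
So $\psi(\tilde\tau)$ is locally analytic modulo $t^{k+1}$, and $\fg$ acts on it by the chain rule.

\emph{Step 2: an explicit lift of $c$.} We work modulo $t^{k+1}$ on the locus $|x|=r$, where $\tilde x$ is a unit. We shrink $K_v$ so that it stabilizes this locus. For $0\le j\le k$ put
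\[
A_j=P^{k-1}s^j\tilde x^{-1-j}\sum_ig_i^{(j)}(\tilde\tau)\,\varepsilon_i .
\]
These sections are locally analytic, fixed by $\Gal_E$, and killed by $\fg'$ and $z-(k-1)$. The section $A_j$ is divisible by $t^j$. Moreover, by \eqref{eq:M},
\begin{equation}\label{eq:ends}
A_0\equiv g\,\ell_2^{k-1}/x\pmod t,\qquad A_k=(k-1)!\;t^k\,\nabla\Phi/\ell_1^{k+1}.
\end{equation}
For $j<k$, the table gives
\[
hA_j=-(k+1)A_j,\qquad eA_j=(k-j)\tilde xA_j+\tilde xA_{j+1},\qquad f(\tilde xA_j)=-jA_j ,
\]
and the last formula also holds for $j=k$. Put $\Delta=\frac14(\Omega-k^2+1)$. On vectors of weight $-(k+1)$ we have $\Delta=fe$. Hence
\begin{equation}\label{eq:capelli}
\Delta A_j=-j(k-j)A_j-(j+1)A_{j+1}\qquad(0\le j<k).
\end{equation}
It follows that
\[
A=\sum_{j=0}^{k-1}(-1)^j\frac{(k-1-j)!}{(k-1)!}A_j\qquad\text{satisfies}\qquad\Delta A=\frac{(-1)^kk}{(k-1)!}A_k .
\]
Let $[A]\in H_{k+1}$ be the Mayer--Vietoris boundary of $A$, via \eqref{eq:primitive}. The boundary map is continuous and equivariant. So $[A]$ is locally analytic, fixed by $\Gal_E$, and killed by $\fg'$ and $z-(k-1)$. By \eqref{eq:ends} it lifts $c$, and
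\begin{equation}\label{eq:obstruction}
\Delta[A]=(-1)^kk\;t^k\,[\nabla\Phi/\ell_1^{k+1}]\in t^kH_{k+1}.
\end{equation}

\emph{Step 3: the de Rham lift.} The class $u(b_1)\in H_{k+1}$ also lifts $c$, and it is fixed by $\Gal_E$ by \eqref{eq:basis}. This is where the de Rham condition is used. By Lemma \ref{lem:inf}, $u(b_1)$ is killed by $\fg'$, $z-(k-1)$ and $\Delta$. Let $c'=[A]-u(b_1)\in tH_{k+1}$. Then $\Delta c'=\Delta[A]\in t^kH_{k+1}$.

Suppose that $c'\in t^jH_{k+1}$ with $1\le j\le k$. Multiplication by $t^j$ identifies $H_1$ with $t^jH_{k+1}/t^{j+1}H_{k+1}$. Let $c_j\in H_1$ correspond to $c'$. It is locally analytic, it is killed by $\fg'$ and $z-(k-1)$, and $\Gal_E$ acts on it by $\chi^{-j}$. By \eqref{eq:sen}, $\theta c_j=(k-1-2j)c_j$. Since $\Omega=\theta(\theta+2)$, we get
\[
\Delta c_j=-j(k-j)c_j .
\]
If $j<k$, the left side vanishes because $\Delta c'\in t^kH_{k+1}$, so $c_j=0$. By induction $c'=t^kc_k$. For $j=k$ the formula gives $\Delta c'=0$. The proposition now follows from \eqref{eq:obstruction}.
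\end{proof}

\subsection{Classicality}
\begin{proposition}\label{prop:extend}
After shrinking $K_v$, there is $\mu\in H^0(\cX_{K^vK_v,C},\cM)$ which satisfies $T\mu=\lambda(T)\mu$ for all $T\in\T$ and has the same germ along $Y$ as $\nabla\Phi$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:lifts} and \eqref{eq:polar}, there is a global section $\mu_0$ of $\cM\otimes\cO^{\la}$ whose germ is congruent to $\nabla\Phi$ modulo $\ell_1^{k+1}R$. Consider the following operators on $\cM\otimes\cO^{\la}$:
\[
e,\qquad h,\qquad z,\qquad X\in\fg',\qquad T-\lambda(T)\ \ (T\in\T),\qquad\gamma-1\ \ (\gamma\in K_p^v).
\]
Each of them kills $\nabla\Phi$ and preserves the subsheaf $\ell_1^{k+1}\cF$, which is the whole sheaf away from $Y$. So each of them sends $\mu_0$ into $\ell_1^{k+1}H^0(\cF)$, and therefore kills $\mu=T_0\mu_0$. By \eqref{eq:n0} we get $\ell_1^2f\mu=0$, so $f\mu=0$ as well. Thus $\mu$ is killed by $\fg$ and fixed by $K_p^v$, and it descends to some level $K^vK_v$. As $T_0\nabla\Phi=\nabla\Phi$, the germ of $\mu-\nabla\Phi$ is divisible by $x$. It is also killed by $f$, so it is zero by Lemma \ref{lem:taylor}.
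\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to verify one of the conditions of Lemma \ref{lem:criterion} for $\xi=\Sym^{k-1}V\otimes W$ and some $K_v$. We may assume that we are in case (ii) of Lemma \ref{lem:hw}. Proposition \ref{prop:germ} and Lemma \ref{lem:bol} then give a $\lambda$-eigensection $\Phi$ of $(\xi^\vee)_{\dR}$ over $\cU$ whose germ along $Y$ is nonzero.

If the germ of $\nabla\Phi$ is zero, then $\Phi$ is horizontal after shrinking $r$ and $K_v$, and Proposition \ref{prop:JL} applies.

Otherwise, the form $\mu$ of Proposition \ref{prop:extend} is a nonzero $\lambda$-eigenvector in $H^0(\cX_{K^vK_v,C},\cM)$. This space is the last step of the Hodge filtration of $H^1_{\dR}(\cX_{K^vK_v,C},(\xi^\vee)_{\dR})$. By the comparison theorem of \S\ref{ss:sheaves}, $\lambda$ occurs in $H^1(X_{K^vK_v},\xi^\vee)$.
\end{proof}

\end{document}
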